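# Error bounds, selection rule and bifurcation of saddle orbits in the weakly tilted Resonant Tunneling Diode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Resonant Tunneling Diode at small tilt angle $\theta$, starting from the Schrödinger equation with hard walls. Up to $O(\theta^2)$, and without an expansion in the effective Planck constant, each harmonic of the current is an explicit integral whose stationary points are the complex saddle orbits (SOs) of Saraga and Monteiro. Below an explicit threshold of nonlinearity we prove that one SO gives the amplitude, with a relative error bound at every order, whatever bifurcations the periodic orbits undergo. For the period-one and period-two oscillations at low injection energy we also find which SOs contribute at arbitrary nonlinearity. Two SOs merge at an isolated point, where the SO formula diverges and we give the finite amplitude. At stronger nonlinearity no single SO can follow the current.

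---

The current through a Resonant Tunneling Diode (RTD) in a tilted magnetic field oscillates with the voltage, and these oscillations are a well-controlled signature of quantum chaos [1,2]. Periodic orbit (PO) formulas [3,4] describe them where the relevant PO is real and isolated. They fail in the "ghost regions" opened by the cascade of tangent bifurcations of the traversing orbit [5,6]. Saraga and Monteiro [6] kept the Gaussian emitter state in the stationary phase condition of [4], and were led to complex, non-periodic saddle orbits (SOs). One SO reproduced the quantal and measured amplitudes across a whole ghost region. Real substitutes were proposed later [7,8], but SOs remained the most successful orbits in the comparison of [8]. That study also met a divergence of the SO contribution, and suggested that SOs can themselves bifurcate.

These formulas are leading-order approximations, tested numerically. Going further is difficult because an SO term is exponentially small, and because a complex saddle may exist without contributing. To our knowledge there has been no bound on the relative error of the SO formula, no rule for selecting the SOs, and no criterion for when one is enough. We obtain all three at weak tilt. We first reduce the current to explicit quantum amplitudes, Eq. (4). We then prove the SO formula to all orders under an explicit condition, Eqs. (13) and (14). Finally, for the first two harmonics at low injection energy, we remove that condition and resolve the divergence, Eqs. (18) and (22).

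We use the standard model [4,8], in units $\hbar=m^*=e=B=1$. The well occupies $0<x<L$, has hard walls, and has Hamiltonian

$$H=\tfrac12(p_x^2+p_z^2)+\tfrac12(z\cos\theta-x\sin\theta)^2-Fx. \tag{1}$$

The emitter state is $\phi_0=(\cos\theta/\pi)^{1/4}e^{-z^2\cos\theta/2}$. With eigenstates $\psi_i$ and level broadening $\gamma$, the Bardeen current is proportional to

$$I(E)=\frac{\gamma}{\pi}\sum_i\frac{\left|\int\phi_0\,\partial_x\psi_i(0,z)\,dz\right|^2}{(E-E_i)^2+\gamma^2}. \tag{2}$$

Put $\xi=x\cos\theta+z\sin\theta$, $\eta=z\cos\theta-x\sin\theta$ and $\eta_0=F\sin\theta$. Then

$$H-E=\tfrac12p_\xi^2-\tfrac12k(\xi)^2+\hat n,\qquad k^2=2E-1+\eta_0^2+2F\xi\cos\theta,$$

where $\hat n=\hat a^\dagger\hat a$ counts the quanta of the oscillator in $\eta+\eta_0$. Let $\xi_L=L/\cos\theta$, $k_0=k(0)$, $k_L=k(\xi_L)$, and

$$\begin{gathered}S=\int_0^{\xi_L}k\,d\xi,\qquad t=\int_0^{\xi_L}\frac{d\xi}{k},\qquad \kappa=\int_0^{\xi_L}\frac{d\xi}{k^3}=\frac{t}{k_0k_L},\\ \alpha=\frac{k_0\tan\theta}{\sqrt2},\qquad\beta=\frac{k_L\tan\theta}{\sqrt2},\qquad d=\frac{\eta_0}{\sqrt2}=\frac{\beta-\alpha}{t}.\end{gathered} \tag{3}$$

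Here $t$ is the cyclotron phase gained in one crossing, and $2\alpha$ and $2\beta$ are the kicks that the two walls give to the cyclotron motion. If $R$ is the ratio of injection energy to voltage, then $\alpha/\beta\simeq\sqrt{R/(1+R)}$. The classical nonlinearity is $2\kappa\alpha\beta=t\tan^2\theta$. At fixed scaled field $\epsilon=V/LB^2$, the semiclassical limit has $\beta^2\propto B$ and $\kappa\propto1/B$, so $\kappa$ is the effective Planck constant.

Our first result is the following. *Let $\theta\to0$, with $\alpha<\beta$ and $\gamma t$ in compact subsets of $(0,\infty)$, and with $t\ge1$ and $t\tan^2\theta$ bounded. Then, uniformly,*

$$I=\frac{2k_0}{\pi}\Big[1+2\,\mathrm{Re}\sum_{p\ge1}e^{-2i\alpha d}\lambda^pA_p+O(\theta^2)\Big],\qquad \lambda=e^{2iS-4id^2t-2\gamma t}. \tag{4}$$

*The amplitude of the period-$p$ oscillation is*

$$A_p=\langle0|D(c_m)\,P\,D(c_{m-1})\cdots P\,D(c_0)|0\rangle,\qquad P=e^{-it\hat n-i\kappa\hat n^2/2}, \tag{5}$$

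*where $m=2p$, $D(c)=e^{c\hat a^\dagger-\bar c\hat a}$, $c_0=\bar c_m=\alpha+id$, and the inner kicks are $c_l=-2\beta$ for odd $l$ and $c_l=2\alpha$ for even $l$.*

Equation (5) describes a kicked Kerr oscillator [9]. It is a quantum, two-wall counterpart of the kick map of Shepelyansky and Stone [10]. The bound on $t\tan^2\theta$ is arbitrary, so the regime includes strongly nonlinear motion.

To prove Eq. (4), let $u$ solve $(H-E-i\gamma)u=0$, with $u=\phi_0$ at $x=0$ and $u=0$ at $x=L$. Put $\Lambda=\int\phi_0\,\partial_xu(0,z)\,dz$. Green's formula gives $\mathrm{Im}\,\Lambda=2\gamma\|u\|^2$ and $2(E_i-E-i\gamma)\langle\psi_i|u\rangle=\int\phi_0\,\partial_x\psi_i\,dz$. Hence $I=(2/\pi)\,\mathrm{Im}\,\Lambda$. Suppose that $\tilde u$ has the same boundary values, residual $\mathcal R=(H-E-i\gamma)\tilde u$, and boundary integral $\tilde\Lambda$. Green's formula then gives

$$\Lambda-\tilde\Lambda=-2\int\tilde u\,\mathcal R+2\int\mathcal R\,(H-E-i\gamma)^{-1}\mathcal R, \tag{6}$$

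and the resolvent has norm at most $1/\gamma$. It remains to construct a good $\tilde u$.

In our regime $k\asymp1/\theta$, $L\asymp t/\theta$, $\gamma\asymp1/t$, $k'=O(1/t)$ and $\theta^2=O(1/t)$. Take

$$Y_n^\pm=\Big(\frac{k_0}{k}\Big)^{1/2}e^{\pm i\Theta_n},\qquad \Theta_n=\int_0^\xi\Big[k-\frac{n-i\gamma}{k}-\frac{n^2}{2k^3}\Big]d\xi. \tag{7}$$

These functions are bounded uniformly in $n$. The operator $H-E-i\gamma$ multiplies $Y_n^\pm|n\rangle$ by

$$\tfrac12\big[\Theta_n'^2-k^2+2(n-i\gamma)\big]\mp\tfrac i2k\,(\Theta_n'/k)'-\tfrac12k^{1/2}(k^{-1/2})''.$$

The terms $n^2/k^2$ cancel in the bracket, and the whole expression is $O((1+n)^4\theta^2/t)$.

For vectors $v^\pm$ that decay faster than any power of $n$, set

$$U=\Upsilon(\theta\eta)\sum_n(v_n^+Y_n^++v_n^-Y_n^-)|n\rangle,$$

where $\Upsilon$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The cutoff keeps $\xi$ within $O(1)$ of $[0,\xi_L]$. It costs less than any power of $\theta$, because the moments of $|n\rangle$ grow only polynomially with $n$. Thus $\|U\|=O(L^{1/2})$, and the residual of $U$ has norm $O(\theta^2L^{1/2}/t)$.

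The walls are the lines $\xi=\eta\tan\theta$ and $\xi=\xi_L+\eta\tan\theta$. Expanding Eq. (7) about $0$ and $\xi_L$ gives

$$\begin{aligned}U|_{x=0}&=X_\alpha v^++X_\alpha^{-1}v^-+O(\theta^2),\\ U|_{x=L}&=(k_0/k_L)^{1/2}\big(X_\beta Qv^++X_\beta^{-1}Q^{-1}v^-\big)+O(\theta^2),\end{aligned} \tag{8}$$

with $X_\alpha=e^{i\sqrt2\alpha\eta}=e^{-2i\alpha d}D(i\alpha)$ and $Q=e^{iS-\gamma t}P$. The Taylor remainders are bounded by $\theta^2$ times polynomials in $n$ and $\eta$. The errors in Eq. (8) therefore stay $O(\theta^2)$ under any fixed number of $\eta$ derivatives and multiplications by $\eta$. In the same sense, $\phi_0=D(d)|0\rangle+O(\theta^2)$.

Both boundary conditions hold at leading order if

$$v^+=X_\alpha^{-1}\Phi,\qquad v^-=-QX_\beta^2Qv^+,\qquad \Phi=\sum_{p\ge0}\mathcal U^pD(d)|0\rangle,$$

where $\mathcal U=X_\alpha^{-1}QX_\beta^2QX_\alpha^{-1}$. These vectors have the required decay. Indeed, if $\|\hat a^jv\|\le C^j$ for all $j\ge0$, the same holds for $Pv$, and it holds for $D(c)v$ with $C+|c|$ in place of $C$. So $\|\hat a^j\mathcal U^pD(d)|0\rangle\|\le e^{-2\gamma tp}[\mathrm{const}\,(p+1)]^j$, which is summable over $p$.

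A mismatch $\Delta(\eta)=O(\theta^2)$ is left on each wall $x=x_w$. We cancel it by adding

$$\Delta(\eta)\,\Upsilon\Big(\frac{x-x_w}{\ell}\Big)\exp\Big[i\int_{x_w}^xk(x'/\cos\theta)\,dx'\Big],\qquad \ell=\frac{L}{4t}\asymp\frac1\theta .$$

In the coordinates $(x,\eta)$,

$$H-E=\tfrac12\big[p_x^2-k(x/\cos\theta)^2\big]-\sin\theta\,p_xp_\eta+\tfrac12(p_\eta^2+\eta^2+\eta_0^2-1).$$

Since $k/\ell$, $k'$ and $k\sin\theta$ are bounded, the added residual is $O(\theta^2)$ on a layer of width $O(\ell)$. For the resulting $\tilde u$,

$$\int|\tilde u\,\mathcal R|=O(\theta^2L/t+\theta^2\ell)=O(\theta),\qquad \|\mathcal R\|^2/\gamma=O(\theta^4\ell t)=O(\theta).$$

At fixed $z$ we have $\partial_x=\cos\theta\,\partial_\xi-\sin\theta\,\partial_\eta$, so $\partial_x\tilde u|_{x=0}=ik_0(1+\mathcal U)\Phi+O(\theta)$. Equation (6) now yields

$$\Lambda=ik_0\Big[1+2\sum_{p\ge1}\langle0|D(-d)\,\mathcal U^pD(d)|0\rangle+O(\theta^2)\Big].$$

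The scalar phases in the $X$'s give $e^{-4id^2t}$ per round trip. Merging $D(\pm d)$ with the adjacent kicks gives $e^{-2i\alpha d}$. Conjugation by $e^{i\pi\hat n/2}$ multiplies every kick by $i$. This proves Eqs. (4) and (5).

The SOs appear when $A_p$ is written as an integral. Let $\mathcal C$ run from $1-i\infty$ to $-1+i\infty$, with bounded real part. Completing the square gives

$$e^{-i\kappa n^2/2}=\frac{e^{-3\pi i/4}}{\sqrt{2\pi\kappa}}\int_{\mathcal C}e^{-iw^2/2\kappa-nw}\,dw. \tag{9}$$

We use one variable $w_l$ for each factor $P$ and put the displacements in normal order. All sums and integrals converge absolutely. Each pair of kicks $l<l'$ defines an interval of crossings $J=\{l+1,\dots,l'\}$. With $w_J=\sum_{j\in J}w_j$, put

$$\zeta_J=-i\kappa\,\bar c_{l'}c_l\,e^{-it(l'-l)},\qquad f(w)=\tfrac12\sum_lw_l^2+\sum_J\zeta_Je^{-w_J}. \tag{10}$$

Then $A_p=e^{-\sum|c_l|^2/2}Z$, where

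$$Z=\Big(\frac{e^{-3\pi i/4}}{\sqrt{2\pi\kappa}}\Big)^m\int_{\mathcal C^m}e^{-if/\kappa}\,d^mw=\sum_{N}e^{-i\kappa\mathbf n^2/2}\prod_J\frac{(\zeta_J/i\kappa)^{N_J}}{N_J!}. \tag{11}$$

The sum runs over integers $N_J\ge0$, and $\mathbf n$ has components $n_l=\sum_{J\ni l}N_J$. The $\zeta_J$ are classical quantities and stay fixed as $\kappa\to0$.

The classical map behind Eq. (5) acts on $q$ and $\bar q$, which equal $(z\pm ip_z)/\sqrt2$ up to constant phases and are now independent. A kick adds $(c_l,\bar c_l)$. A crossing multiplies $q$ by $e^{-it-i\kappa\bar qq}$ and divides $\bar q$ by the same factor. The SO conditions of [6], $p_z=iz$ at the start and $p_z'=-iz'$ at the end, become $q=0$ and $\bar q'=0$. Propagating $q$ forwards and $\bar q$ backwards gives $i\kappa\bar qq=\sum_{J\ni l}\zeta_Je^{-w_J}$ during crossing $l$. So the SO equations $w_l=i\kappa\bar qq$ are exactly $\partial f/\partial w_l=0$. The Gaussian term at such a point is

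$$Z_{\rm SO}=(\det f'')^{-1/2}e^{-if/\kappa}. \tag{12}$$

This is the SO formula of [6] for our map. To check the prefactor, regard $w$ and the initial $\bar q$ as unknowns, and take the Jacobian of the equations $w_l=i\kappa\bar qq$ and $\bar q'=0$. The first $m$ equations are unit triangular in $w$, so eliminating $w$ gives $\partial\bar q'/\partial\bar q$. Eliminating the initial $\bar q$ instead gives $\det f''\prod_le^{it+w_l}$. In terms of the monodromy matrix, $2i\,\partial\bar q'/\partial\bar q=i(M_{11}+M_{22})-M_{12}+M_{21}$, which is the expression under the root in [6]. The extra product arises because we count the Landau energy by $n$ rather than $n+\frac12$.

Our second result bounds the error of Eq. (12), for any harmonic and any injection energy. *Suppose that numbers $\delta>0$ and $\sigma_l>0$ satisfy*

$$e^\delta\sum_{J\ni l}|\zeta_J|\,e^{\sigma_J}\le\sigma_l\quad\text{for all }l,\qquad \sigma_J=\sum_{l\in J}\sigma_l. \tag{13}$$

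*Take the SO given by the power series solution $w(\zeta)$ of $\partial f/\partial w=0$. Then, for every $\kappa>0$ and every integer $\nu\ge2$,*

$$\Big|\ln\frac{Z}{Z_{\rm SO}}-\sum_{j=1}^{\nu-2}C_j\kappa^j\Big|\le\nu!\,\Big(\frac{2m}{\delta^2}\Big)^{\nu}\kappa^{\nu-1}\sum_l\sigma_l, \tag{14}$$

*where the $C_j$ are convergent power series in $\zeta$, independent of $\kappa$.*

With $\nu=2$, the SO formula has relative error $O(\kappa)$, however small the amplitude is. With $\nu\simeq\delta^2/2m\kappa$, the relative error falls to $e^{-\delta^2/2m\kappa}$ times a power of $\kappa$.

The proof treats Eq. (11) as a Mayer gas, and uses the Hamilton–Jacobi majorant of Brydges and Kennedy [11]; see also [12]. Replace $\mathbf n^2$ by $s\mathbf n^2$ in Eq. (11), with $0\le s\le1$. Put $\mathcal F=i\kappa\ln Z=\sum_NF_N\zeta^N$ and $\nabla_l=\sum_{J\ni l}\zeta_J\,\partial/\partial\zeta_J$. Since $\partial_sZ=-\frac{i\kappa}2\nabla^2Z$,

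$$\partial_s\mathcal F=-\tfrac12(\nabla\mathcal F)^2-\tfrac{i\kappa}{2}\nabla^2\mathcal F,\qquad \mathcal F|_{s=0}=\sum_J\zeta_J. \tag{15}$$

Write $|N|=\sum_JN_J$. For $|N|=1$ we get $F_N=e^{-i\kappa s\mathbf n^2/2}$. For $|N|\ge2$,

$$F_N(s)=-\tfrac12\sum_{N'+N''=N}\mathbf n'\!\cdot\mathbf n''\int_0^se^{-i\kappa(s-s')\mathbf n^2/2}F_{N'}(s')F_{N''}(s')\,ds'.$$

Now $\mathbf n'\cdot\mathbf n''\ge0$, and hence $\mathbf n'^2+\mathbf n''^2\le\mathbf n^2$. Induction on $|N|$ therefore gives

$$F_N(s)=(-1)^{|N|-1}\int_0^{s\mathbf n^2/2}e^{-i\kappa y}\,d\mu_{N,s}(y), \tag{16}$$

with a positive measure $\mu_{N,s}$ that does not depend on $\kappa$.

Expand $\mathcal F=\mathcal F_0+\kappa\mathcal F_1+\cdots$. At order zero, Eq. (15) is solved by the stationary value of $\sum w_l^2/2s+\sum\zeta_Je^{-w_J}$, so $\mathcal F_0=f$ at $s=1$. At first order, $\partial_s\mathcal F_1+\nabla\mathcal F_0\cdot\nabla\mathcal F_1=-\frac i2\nabla^2\mathcal F_0$. By Liouville's formula, $\nabla^2\mathcal F_0$ is the logarithmic rate of change of the Jacobian of the characteristics. That Jacobian is $\det f''$ at $s=1$, so $\mathcal F_1=-\frac i2\ln\det f''$. These two terms give $\ln Z_{\rm SO}$.

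At $s=1$, the total masses $\|\mu_N\|$ are the Taylor coefficients of $-\mathcal F_0(-\zeta)$. Applying $\zeta_J\partial/\partial\zeta_J$ to this function gives $\zeta_Je^{\omega_J}$, where $\omega_l=\sum_{J\ni l}\zeta_Je^{\omega_J}$. Iterating the last equation from $\omega=0$ produces series with nonnegative, increasing coefficients. By Eq. (13), every iterate is at most $\sigma_l$ at the point $e^\delta|\zeta|$. Hence

$$\sum_N\|\mu_N\|\,e^{\delta|N|}|\zeta^N|\le\sum_Je^\delta|\zeta_J|e^{\sigma_J}\le\sum_l\sigma_l.$$

By Eq. (16), the series for $\mathcal F$ converges for all real $\kappa$, and so $Z=e^{-i\mathcal F/\kappa}$ holds as an identity of functions. Truncating $e^{-i\kappa y}$ after $\nu$ terms leaves at most $(\kappa y)^\nu/\nu!$, with $y\le m|N|^2/2$. Finally,

$$|N|^{2\nu}\le(2\nu/e\delta)^{2\nu}e^{\delta|N|}\le(2/\delta)^{2\nu}(\nu!)^2e^{\delta|N|}.$$

Summing over $N$ and dividing by $\kappa$ proves Eq. (14).

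Condition (13) involves only the moduli $|\zeta_J|$. It is blind to the cyclotron resonances at which POs bifurcate, which explains how one SO can cross successive ghost regions. For period one,

$$\zeta_1=\zeta_2=2i\kappa\beta c_0e^{-it},\qquad \zeta_{12}=-i\kappa c_0^2e^{-2it},$$

and it is enough that $|\zeta_1|e^\sigma+|\zeta_{12}|e^{2\sigma}<\sigma$ for some $\sigma$. For $R=0.15$ and large $t$, the choice $\sigma=0.8$ covers $t\tan^2\theta<1/4$.

For the diode studied in [6], $t\simeq178/\sqrt\epsilon$ in atomic units. At $\theta=11^\circ$ and $2000\le\epsilon\le20000$, this gives $|\zeta_1|<0.17$ and $|\zeta_{12}|<0.04$, which satisfy the condition. The comparison is only indicative, since we have not evaluated the constant in Eq. (4).

We now go beyond condition (13). Let $\rho=|c_0|/\beta$, which is small when the injection energy is low and $t$ is large. Define

$$G(\zeta,h)=\sum_{n\ge0}\frac{(\zeta/ih)^n}{n!}e^{-ihn^2/2}=\frac{e^{-3\pi i/4}}{\sqrt{2\pi h}}\int_{\mathcal C}e^{-if/h}\,dw,\qquad f=\frac{w^2}2+\zeta e^{-w}. \tag{17}$$

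For period one, $\zeta_{12}$ is smaller than $\zeta_1$ by a factor $\rho/2$, and without it $Z=G(\zeta_1,\kappa)^2$. For period two, every coefficient is at most $\rho$ times $\zeta_{23}=-4i\kappa\beta^2e^{-2it}$ in modulus, except $\zeta_{23}$ itself. Keeping only that one gives $Z=G(2\zeta_{23},2\kappa)$. We first analyse $G$ and then restore $\rho$.

The series (17) is the deformed exponential, and also the coherent-state propagator of the Kerr oscillator, whose complex trajectories were studied in [13]. Its asymptotics at large argument go back to de Bruijn [14]. Its saddles solve $we^w=\zeta$, as in the Laplace transform of the lognormal law [15], so they are the branches $W_j(\zeta)$ of the Lambert function [16].

Write $\zeta=re^{i\chi}$ with $-\pi<\chi\le\pi$, and put $\chi_j=\chi+2\pi j$. We use the following standard facts for $j\ge0$. First, $W_j+\ln W_j=\ln r+i\chi_j$, with the principal logarithm. Second, $\mathrm{Im}\,W_j$ has the sign of $\chi_j$, except that $W_0$ is real for $\zeta\ge-1/e$. Third, $\mathrm{Re}\,W_0>-1$ unless $\zeta=-1/e$.

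Our third result is a selection rule. *For every $\zeta\ne0,-1/e$, the function $G$ is exactly a sum of contour integrals, one for each branch $j\ge0$:*

$$G=\sum_{j\ge0}G_j,\qquad G_j=\frac{e^{-i(W_j+W_j^2/2)/h}}{\sqrt{1+W_j}}\,\big[1+O(h)\big]\quad(h\to0). \tag{18}$$

*The root is principal. For $j\ge1$, the terms after the $j$th add up to $O(e^{(er-\chi_j)/h})$.*

The branches $j<0$ are absent, although all but finitely many of them would give larger terms.

To prove this, write $w=a+ib$. The integrand has modulus $e^{\mathrm{Im}f/h}$, where

$$\mathrm{Im}f=ab+re^{-a}\sin(\chi-b). \tag{19}$$

Suppose first that $\zeta$ is not real. If $\chi_j>0$, the saddle $W_j$ lies in the strip $\chi_j-\pi<b<\chi_j$, where the sine is positive. On the vertical segment that crosses this strip through $W_j$, Eq. (19) is strictly concave in $b$, and so is maximal at the saddle. On both edges of the strip, $\mathrm{Im}f=ab$. We traverse the segment upwards and attach a horizontal ray at each end. The ray points left if the edge has $b>0$, and right if it has $b<0$. The latter happens only on the lower edge for $j=0$. Along each ray, $\mathrm{Im}f$ decreases to $-\infty$.

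If $\chi<0$, then $\chi<\mathrm{Im}\,W_0<0$, and the sine is negative on the horizontal line through $W_0$. On that line Eq. (19) is strictly concave in $a$, is maximal at $W_0$, and tends to $-\infty$ at both ends. We traverse it from right to left.

These contours join up to form $\mathcal C$. The contour $j=0$ starts in the fourth quadrant, where $\mathrm{Im}f\le ab+r$, so its start can be moved to $1-i\infty$. The end of contour $j$ is linked to the start of contour $j+1$ inside the strip $\chi_j\le b\le\chi_j+\pi$. The sine is nonpositive there, and the link contributes nothing as $a\to-\infty$. After contour $j$ we may instead return along $b=\chi_j$ to $a=-1$, and then go up to $-1+i\infty$. On this path $\mathrm{Im}f\le er-\chi_j$, and it decreases at least linearly at both ends. This gives the exact sum and its tail bound. At the saddles, $f=W_j+W_j^2/2$ and $f''=1+W_j$. Laplace's method on each contour then gives Eq. (18).

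For real $\zeta$, only the contour $j=0$ needs changing. If $\zeta<-1/e$, then $\mathrm{Im}f(W_0)>0$, and it suffices to lower the incoming ray slightly below the real axis. If $\zeta\ge-1/e$, then $W_0$ is real. We arrive along $w=W_0+s(1-i)$, $s>0$, where

$$\mathrm{Im}f=-s^2-W_0(s-e^{-s}\sin s)<0,$$

because $W_0\ge-1$ and $0<s-e^{-s}\sin s<s^2$. For $\zeta<0$ we leave vertically, as before. For $\zeta>0$ we leave along $w=W_0+s(i-1)$ up to $s=\pi/2$, where $\mathrm{Im}f=-s^2-W_0(e^s\sin s-s)<0$, and then horizontally to the left. This completes the proof.

The dominant SO is the branch $j\ge0$ with the largest $g=\mathrm{Im}f(W_j)=b(1+a)$. As $t$ advances through the cascade, $\zeta$ winds round the origin at slowly changing $r$. Differentiating $We^W=\zeta$ at fixed $r$ gives

$$\frac{dg}{d\chi}=a,\qquad \frac{da}{d\chi}=-\frac{b}{|1+W|^2}. \tag{20}$$

For $r<1/e$, the line $a=-1$ contains no saddle. It separates $W_0$ from the branches $j\ge1$, along which $g$ decreases. At $\chi\to-\pi$, both $W_0$ and $W_1$ are real and have $g=0$. By Eq. (20), $W_0$ is strictly dominant for all $-\pi<\chi\le\pi$. One SO carries the oscillation turn after turn.

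For $r>1/e$, all the branches lie on one curve, parametrized by $\chi'=\chi_j$. On it, $a$ is even and decreases with $|\chi'|$, and $g$ is odd. The difference $g(\chi'+2\pi)-g(\chi')$ is therefore strictly decreasing for $\chi'>-\pi$. It starts at $2g(\pi)>0$ and tends to $-\infty$, so it has exactly one zero $\chi^*$. The dominant SO is the one with $\chi^*<\chi_j<\chi^*+2\pi$. Once in every turn, a new SO takes over from the old one. Any SO followed continuously eventually becomes negligible.

As $\rho\to0$, condition (13) becomes $r<1/e$ for both harmonics. In this limit it is therefore the exact threshold for the single-orbit picture of [6].

The damping can also be read off. For period two at $\rho=0$ we have $r/h=4\beta^2$. Away from the exchanges,

$$|A_2|\simeq|1+W|^{-1/2}\exp\big[-4\beta^2(1-g/r)\big]. \tag{21}$$

By Eq. (20), $g\le r$, with equality only at $W=ir$. This is the spiral $\chi=r+\pi/2$ (mod $2\pi$), on which the SO is a real orbit through the centre of the emitter state. Elsewhere the decay with $B$ is exponential, at a rate that vanishes quadratically on the spiral. Over a finite range of $B$, a small rate can look like the linear damping reported in [6]. In the present limit there is no linear law.

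At $\zeta=-1/e$, two saddles $W_\pm\simeq-1\pm\sqrt{2(1+e\zeta)}$ merge, and Eq. (12) diverges. This is a fold of SOs. It requires one complex equation, so it is an isolated point in a plane of real parameters. The contour given above remains valid at this point. It enters the cubic saddle through the valley at angle $-\pi/6$ and leaves through the valley at angle $\pi/2$.

The theorem of Chester, Friedman and Ursell [17], used for coherent-state caustics in [18], now applies. It provides an analytic change of variable that brings $f$ to the form $\bar f+\Omega^3/3-X\Omega$. The parameters are fixed by

$$f(W_\pm)=\bar f\mp\tfrac23X^{3/2},\qquad J_0\pm J_1\sqrt X=\Big(\frac{\pm2\sqrt X}{1+W_\pm}\Big)^{1/2},$$

with $X\simeq2^{1/3}(1+e\zeta)$ and $J_0\simeq2^{1/3}$. Rotating $\Omega$ by $e^{i\pi/6}$ gives, uniformly near the fold,

$$G\simeq\sqrt{2\pi}\,e^{-i\pi/12}h^{-1/6}e^{-i\bar f/h}\Big[J_0\,\mathrm{Ai}(y)-J_1e^{i\pi/6}h^{1/3}\mathrm{Ai}'(y)\Big],\qquad y=\frac{e^{-i\pi/3}X}{h^{2/3}}. \tag{22}$$

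The errors are $O(h)$ in each of the two coefficients, together with an exponentially small remainder. The divergence is thus replaced by a finite enhancement of order $h^{-1/6}$.

These conclusions persist at small fixed $\rho$. Truncate the horizontal rays at large $|a|$, insert the links, and finish with the tail path. This gives one contour with bounded real part, on which $\mathrm{Im}f$ is maximal only at the dominant saddles. For period one, use it for $w_1$ and $w_2$. For period two, use it for $w_2+w_3$. Integrate $w_1$, $w_4$ and $w_2-w_3$ along contours of bounded real part that pass through the origin and have $\mathrm{Im}\,w^2<0$ elsewhere. Equation (9) justifies this choice term by term.

Every $e^{-w_J}$ is bounded near these product contours, so the neglected terms change $f$ by $O(\rho)$ uniformly. The nondegenerate saddles move by $O(\rho)$, and the contour can be shifted through them while the rest of it stays at a lower level. Hence, near any $\zeta\ne0,-1/e$ and for small enough $\rho$, $Z$ is the sum of the terms (12) over the continuations of the dominant saddles. Each term has relative error $O(\kappa)$.

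For period two near the fold, integrating out the three nondegenerate variables leaves a one-variable phase within $O(\rho)$ of that in Eq. (17). Since $dX/d\zeta\ne0$, the fold survives at a distance $O(\rho)$, and so does its Airy form. For period one, the cross terms of $G^2$ are SOs with $w_1\ne w_2$, which do not retrace themselves. Such orbits were found irrelevant to the data in [6]. At each exchange they have the same exponential weight as the self-retracing ones.

The scope of these results is set by Eq. (4). Its constant depends on $\alpha$ and $\beta$, so the tilt must be taken small before the semiclassical limit. Missed bounces on the emitter lie outside this regime. Beyond condition (13) we have treated two harmonics at small $\rho$. We have not proved the SO formula at a fixed tilt such as $27^\circ$, nor checked that the particular divergence seen in [8] is this fold.

Within that scope, the SO description of the RTD is now a controlled approximation to explicit quantum amplitudes. One SO suffices below a known threshold, with bounded error at every order. At low injection energy that threshold is marked by a bifurcation of the SOs themselves, and beyond it the current is passed from one SO to the next according to Eq. (18).

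---

[1] T. M. Fromhold *et al.*, Phys. Rev. Lett. **72**, 2608 (1994).

[2] G. Müller *et al.*, Phys. Rev. Lett. **75**, 2875 (1995).

[3] E. E. Narimanov, A. D. Stone and G. S. Boebinger, cond-mat/9707073.

[4] E. B. Bogomolny and D. C. Rouben, cond-mat/9801171.

[5] E. E. Narimanov and A. D. Stone, cond-mat/9704083.

[6] D. S. Saraga and T. S. Monteiro, chao-dyn/9806012.

[7] E. E. Narimanov and A. D. Stone, cond-mat/9808161.

[8] D. S. Saraga and T. S. Monteiro, chao-dyn/9911009.

[9] W. Leoński and R. Tanaś, Phys. Rev. A **49**, R20 (1994).

[10] D. L. Shepelyansky and A. D. Stone, Phys. Rev. Lett. **74**, 2098 (1995).

[11] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).

[12] A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[13] M. Novaes, quant-ph/0507124.

[14] N. G. de Bruijn, Indag. Math. **15**, 449 and 459 (1953).

[15] S. Asmussen, J. L. Jensen and L. Rojas-Nandayapa, Methodol. Comput. Appl. Probab. **18**, 441 (2016).

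[16] R. M. Corless *et al.*, Adv. Comput. Math. **5**, 329 (1996).

[17] C. Chester, B. Friedman and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).

[18] A. D. Ribeiro and M. A. M. de Aguiar, arXiv:0801.1593.
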